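\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\underline{f}}
\newcommand{\uf}{\overline{f}}

\title{On the modified Arratia flow with arbitrary initial mass\\ and its laws of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified Arratia flow consists of coalescing particles whose diffusion rates are the reciprocals of their masses. We construct it for every finite initial mass distribution, with no moment assumption. For total mass one and distribution function $F$, we show that the number of particles becomes finite, and the flow is an $L_2$-valued martingale, if and only if $\int\sqrt{F(1-F)}\,dx<\infty$. A finite second moment is not enough. We then prove laws of the iterated logarithm, with explicit constants, for the position and the mass of a particle. We also prove uniqueness in law for some initial conditions with infinitely many particles.
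\end{abstract}

\section{Introduction}

The paper concerns the massive version of Arratia's coalescing Brownian motions~\cite{Arratia}, introduced by Konarovskyi~\cite{K-AP,K}. Fix $b,T>0$ and let $\mathcal G$ be the set of all non-decreasing right-continuous functions $g:(0,b)\to\R$. A \emph{modified Arratia flow}, or briefly a \emph{flow}, starting from $g\in\mathcal G$ is a random element $X$ of the Skorohod space $D((0,b),C[0,T])$ with the following properties:
\begin{enumerate}
\item[$(C1)$] every $X(u,\cdot)$ is a square integrable martingale in the filtration of $X$;
\item[$(C2)$] $X(\cdot,0)=g$;
\item[$(C3)$] $X(\cdot,t)$ is non-decreasing for every $t$;
\item[$(C4)$] with $m(u,s)=\leb\{w:\ X(w,s)=X(u,s)\}$, for all $u,v$
$$
\langle X(u,\cdot),X(v,\cdot)\rangle_t=\int_0^t\frac{\I_{\{X(u,s)=X(v,s)\}}}{m(u,s)}\,ds .
$$
\end{enumerate}
Ordered martingales stay together after meeting, so this agrees with the definition in~\cite{K}. The initial mass distribution is $\mu=g_\#\leb$, and every measure of total mass $b$ on $\R$ arises in this way.

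Existence was proved in~\cite{K-AP} for $g(u)=u$, and in~\cite[Theorem~1.1]{K} for $g\in L_{2+\eps}$. Other constructions are given in~\cite{KR,Marx}, and the condition $g\in L_{2+\eps}$ is retained in the later papers~\cite{K-CF,KM}. Our first result removes it.

\begin{thm}\label{thm_ex}
For every $g\in\mathcal G$ there exists a flow starting from $g$.
\end{thm}

In~\cite{K} the flow is built as an $L_2$-valued martingale, which suggests that $g\in L_2$ should be the right condition for that description. It is not. Let $N(t)$ be the number of distinct values of $X(t)=X(\cdot,t)$, let $\pr_t$ be the projection in $L_2$ onto the $\sigma(X(t))$-measurable functions, and put
$$
J(g)=\int_{(0,b)}\sqrt{\frac{u(b-u)}{b}}\,dg(u)=\int_\R\sqrt{\frac{F(x)(b-F(x))}{b}}\,dx,\qquad F(x)=\mu((-\infty,x]).
$$

\begin{thm}\label{thm_N}
Let $X$ be any flow starting from $g\in\mathcal G$.
\begin{enumerate}
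\item[(a)] If $J(g)<\infty$, then $X$ is a continuous square integrable martingale in $L_2$ with quadratic variation $\int_0^t\pr_s\,ds$, and
$$
\E N(t)\le 1+\sqrt{\frac{2}{\pi t}}\,J(g),\qquad t\in(0,T].
$$
\item[(b)] If $J(g)=\infty$, then a.s.\ $N(t)=\infty$ and $\sup_{s\le t}\|X(s)-g\|_{L_2}=\infty$ for all $t\in(0,T]$.
\end{enumerate}
\end{thm}

The condition $J(g)<\infty$ says that $g$ belongs to the Lorentz space $L_{2,1}$. It holds if $g\in L_{2+\eps}$. It fails for $g(u)=-u^{-1/2}(3-\ln u)^{-1}$ on $(0,1)$, which lies in $L_2$, so a flow starting from this function leaves every ball of $L_2$ immediately. The same integral is known from the study of empirical measures in the Wasserstein distance~\cite{BGM}. For coalescing Brownian motions without mass, coming down from infinity is studied in~\cite{BMS}.

Next we consider one particle for small time. For $\alpha>0$ set
$$
\gamma=2\alpha+1,\qquad \lambda(t)=\ln\ln\tfrac1t,\qquad \ell(t)=(t\lambda(t))^{1/\gamma}.
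$$
A \emph{profile} is a function $f$ with $f(u)=c_+u^\alpha$ for $u\ge0$ and $f(u)=-c_-|u|^\alpha$ for $u<0$, where $c_\pm>0$. For an interval $A$ write $V_f(A)=\frac12\min_y\int_A(f(u)-y)^2du$.

\begin{thm}\label{thm_LIL}
Let $X$ be any flow starting from $g\in\mathcal G$, and let $u_0\in(0,b)$, $\alpha>0$.
\begin{enumerate}
\item[(a)] Assume that $C^{-1}|u|^\alpha\le|g(u_0+u)-g(u_0)|\le C|u|^\alpha$ for small $|u|$. Then a.s.\ each of
$$
\varlimsup_{t\to0}\frac{\pm(X(u_0,t)-g(u_0))}{\ell(t)^\alpha},\qquad
\varlimsup_{t\to0}\frac{m(u_0,t)}{\ell(t)},\qquad
\varliminf_{t\to0}\frac{m(u_0,t)}{\ell(t)\lambda(t)^{-2}}
$$
lies between two positive non-random constants.
\item[(b)] If $g(u_0+u)-g(u_0)\sim f(u)$ as $u\to0$ for a profile $f$, then a.s.
$$
\varlimsup_{t\to0}\frac{\pm(X(u_0,t)-g(u_0))}{\ell(t)^\alpha}=\Big(\frac{(\alpha+1)\gamma}{\alpha^2}\Big)^{\alpha/\gamma}c_\pm^{1/\gamma},\qquad
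\varlimsup_{t\to0}\frac{m(u_0,t)}{\ell(t)}=v^{-1/\gamma},
$$
where $v=\min_{0\le a\le1}V_f([a-1,a])$.
\end{enumerate}
\end{thm}

For example, if $g(u)=u$, then for each $u$ almost surely
$$
\varlimsup_{t\to0}\frac{|X(u,t)-u|}{\sqrt[3]{6t\ln\ln\frac1t}}=\varlimsup_{t\to0}\frac{m(u,t)}{\sqrt[3]{24t\ln\ln\frac1t}}=1,\qquad
0<\varliminf_{t\to0}\frac{m(u,t)}{\sqrt[3]{t}\,(\ln\ln\frac1t)^{-5/3}}<\infty .
$$
Theorems~1.3 and~1.4 of~\cite{K} determine these orders up to powers of $\ln\frac1t$, for $\alpha>\frac12$. The hypotheses of the first of them imply that of (a), and the one-sided hypothesis of the second is treated in Remark~\ref{rem_one}. Iterated logarithm bounds for clusters of the ordinary Arratia flow are proved in~\cite{DGV}.

Uniqueness in law is known for step functions $g$ (see~\cite[Section~3]{K}) and is listed as an open problem in~\cite{KR,KM}. We obtain a partial result. Give $\mathcal G$ the topology of convergence in measure, in which it is a Polish space.

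\begin{thm}\label{thm_un}
The law of a flow starting from $g$ is unique
\begin{enumerate}
\item[(a)] for all $g$ in a dense $G_\delta$ subset of $\mathcal G$;
\item[(b)] if $\varliminf_n2^n\delta_n=0$, where $\delta_n$ is the total mass of the measure $dg$ after its $n$ largest atoms are removed.
\end{enumerate}
\end{thm}

Part (b) covers $g=\sum_k3^{-k}\I_{[v_k,b)}$ for arbitrary points $v_k$, and hence some strictly increasing functions. We do not prove uniqueness for general $g$, or even for $g(u)=u$. Nor do we identify the value of the lower limit in Theorem~\ref{thm_LIL}(a).

The construction rests on comparing a particle with averages of its neighbours, which gives purely local estimates. The identification of the limit through meeting times follows~\cite{K-AP,KR}. The constants in Theorem~\ref{thm_LIL} are those suggested by the large deviation principle of Konarovskyi and von Renesse~\cite{KR} for $g(u)=u$, and we pass from large deviations to iterated logarithms by Strassen's classical scheme. The required bounds are proved here directly.

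\subsection{Organization of the article}
Section~\ref{s_est} collects the basic estimates. Theorems~\ref{thm_ex}, \ref{thm_N}, \ref{thm_LIL} and~\ref{thm_un} are proved in Sections~\ref{s_con}, \ref{s_N}, \ref{s_LIL} and~\ref{s_un}, respectively. Standard facts on continuous martingales can be found in~\cite{RY}.

\section{Notation and basic estimates}\label{s_est}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L_2$. It is convenient to allow any bounded open interval of labels, a random initial function, and any complete right-continuous filtration $(\F_t)$ in $(C1)$. Then for $A\in\F_s$ with $\p(A)>0$ the process $X(\cdot,s+\cdot)$ is a flow under $\p(\cdot\,|A)$.

For $u<v$ the gap $X(v,\cdot)-X(u,\cdot)$ is a non-negative martingale, so it is absorbed at zero. Hence for each $u$ the function $m(u,\cdot)$ is a.s.\ non-decreasing. It is positive on $(0,T]$, because the bracket in $(C4)$ is finite. Thus for $t>0$ the level sets of $X(t)$ of positive length, called \emph{clusters}, cover almost every label. The operator $\pr_t$ averages over the clusters, and
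\begin{equation}\label{f_N}
N(t)=\int\frac{du}{m(u,t)} .
\end{equation}
In particular, $N$ is non-increasing.

Let $h(u,s)$ be bounded, jointly measurable and predictable, and let it vanish for $u$ outside a compact set. By $(C3)$, $\E X(u,T)^2$ is locally bounded in $u$. So we can define
$$
M^h_t=\int\Big(\int_0^th(u,s)\,dX(u,s)\Big)du
$$
as a Bochner integral in the space of continuous square integrable martingales (cf.~\cite[Section~3]{KR}). Integrating $(C4)$ in $u$ and $v$ gives
\begin{equation}\label{f_br}
\langle M^h,M^k\rangle_t=\int_0^t(\pr_sh,\pr_sk)\,ds .
\end{equation}
If $h=h(u)$ is non-random, then $M^h_t=(X(t)-X(0),h)$ has bracket at most $t\|h\|^2$. Therefore
\begin{equation}\label{f_exp}
\p\Big\{\sup_{s\le t}\,(X(s)-X(0),h)\ge x\Big\}\le\exp\Big(-\frac{x^2}{2t\|h\|^2}\Big),\qquad x>0 .
\end{equation}
Single particles will be controlled by the following consequence of $(C3)$:
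\begin{equation}\label{f_sand}
\frac1r\int_{u-r}^uX(v,t)\,dv\le X(u,t)\le\frac1r\int_u^{u+r}X(v,t)\,dv .
\end{equation}

\begin{lem}\label{lem_mom}
Let $X$ start from $g\in\mathcal G$, let $[u-r,u+r]\subset(0,b)$ and $\omega=g(u+r)-g(u-r)$. Then for $p\ge2$
$$
\E\sup_{s\le t}|X(u,s)-g(u)|^p\le C_p\big(\omega^2+t/r\big)^{p/2},\qquad
\E\frac{t}{m(u,t)}\le\E\int_0^t\frac{ds}{m(u,s)}\le C_2\big(\omega^2+t/r\big).
$$
\end{lem}

\begin{proof}
The two averages in~\eqref{f_sand} are martingales with brackets at most $t/r$, and they start within $\omega$ of $g(u)$. So the first bound follows from the Burkholder--Davis--Gundy inequality. The second follows from the first, $(C4)$ and the monotonicity of $m(u,\cdot)$.
\end{proof}

The next lemma is a variant of~\cite[Lemma~4.1]{K}.

\begin{lem}\label{lem_gap}
Let $0<u<v<b$, $\Gamma=X(v,\cdot)-X(u,\cdot)$ and $\sigma=\big(\frac1v+\frac1{b-u}\big)^{-1}$. Then for $s<t$
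$$
\p\{\Gamma(t)>0\,|\,\F_s\}\le\Gamma(s)\sqrt{\frac{2\sigma}{\pi(t-s)}}\le\Gamma(s)\sqrt{\frac b{t-s}} .
$$
\end{lem}

\begin{proof}
While $\Gamma>0$, we have $m(u,\cdot)\le v$ and $m(v,\cdot)\le b-u$, so $\langle\Gamma\rangle$ grows at rate at least $1/\sigma$. Represent $\Gamma(s+\cdot)$ as a time-changed Wiener process. A Wiener process starting from $x>0$ avoids zero up to time $\theta$ with probability at most $x\sqrt{2/(\pi\theta)}$. Take $\theta=(t-s)/\sigma$.
\end{proof}

\section{Construction for an arbitrary initial distribution}\label{s_con}

We regard flows as random elements of the Polish space $\mathcal X$ of measurable maps from $(0,b)$ to $C[0,T]$, with convergence in measure.

\begin{prp}\label{prp_comp}
Let $g_n\to g$ in $\mathcal G$ and let $X_n$ be flows starting from $g_n$. Then a subsequence of $(X_n)$ converges in law in $\mathcal X$ to a flow starting from $g$.
\end{prp}

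\begin{proof}
Let $U$ be a countable dense set of continuity points of $g$. Then $g_n\to g$ on $U$.

\emph{Step 1: tightness.} Fix $u\in U$. Apply Lemma~\ref{lem_mom}, choosing first $r$ and then $\delta$ small. It shows that the oscillation of $X_n(u,\cdot)$ on $[0,\delta]$ is small in probability, uniformly in large $n$. On $[\delta,T]$ the bracket of $X_n(u,\cdot)$ is Lipschitz with constant $1/m_n(u,\delta)$, which is bounded in probability by the same lemma. Hence $(X_n(u,\cdot))_n$ is tight in $C[0,T]$.

Passing to a subsequence and using Skorohod's representation, we may assume that a.s.\ $X_n(u,\cdot)\to X(u,\cdot)$ in $C[0,T]$ for all $u\in U$. All moments are bounded in $n$. So the $X(u,\cdot)$, $u\in U$, are ordered square integrable martingales in their joint filtration.

\emph{Step 2: $(C4)$ on $U$.} For $u<v$ in $U$ let $\Gamma_n,\Gamma$ be the gaps, and let $\tau^n_{u,v},\tau_{u,v}$ be their hitting times of zero, truncated at $T$. Uniform convergence gives $\varliminf\tau^n_{u,v}\ge\tau_{u,v}$. For $s<t$ and $\eta>0$, Lemma~\ref{lem_gap} gives
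$$
\p\{\Gamma(s)=0,\ \Gamma_n(t)>0\}\le\p\{\Gamma(s)=0,\ \Gamma_n(s)>\eta\}+\eta\sqrt{b/(t-s)} .
$$
So the left-hand side tends to zero. Taking $s,t$ from a fine grid, we see that $\tau^n_{u,v}\to\tau_{u,v}$ in probability. Along a further subsequence this holds a.s.\ for all pairs.

Let $m(u,s)$ be the length of the convex hull of $\{v\in U:\ X(v,s)=X(u,s)\}$. For $s<T$ outside the countable set $\{\tau_{u,v}\}$, all indicators $\I_{\{X_n(u,s)=X_n(v,s)\}}$, $u,v\in U$, converge to those of $X$. Consequently $m_n(u,s)\to m(u,s)$. By Fatou's lemma and Lemma~\ref{lem_mom}, $\int_0^Tds/m(u,s)<\infty$, so $m(u,s)>0$ for $s>0$. Since $m_n(u,\cdot)$ is monotone, bounded convergence gives, for $0<s<t$,
$$
\int_s^t\frac{\I_{\{X_n(u,r)=X_n(v,r)\}}}{m_n(u,r)}\,dr\longrightarrow\int_s^t\frac{\I_{\{X(u,r)=X(v,r)\}}}{m(u,r)}\,dr\quad\text{a.s.}
$$
The left-hand sides are bounded in $L_2(\p)$ by Lemma~\ref{lem_mom} and the Burkholder--Davis--Gundy inequality. Hence the limit is the increment of $\langle X(u,\cdot),X(v,\cdot)\rangle$ over $[s,t]$. Now let $s\to0$.

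\emph{Step 3: extension to all labels.} By Lemma~\ref{lem_gap} and Fatou's lemma, $\p\{X(u,t)<X(v,t)\}\le(g(v)-g(u))\sqrt{b/t}$ for $u<v$ in $U$. Sum this over finer and finer partitions of a compact interval. It follows that a.s., for every $t>0$ and every compact set of labels, the paths $X(u,\cdot)|_{[t,T]}$ with $u\in U$ in that set are finite in number.

So for every $u\in(0,b)$ the monotone limits $X(u\pm,\cdot)$ along $U$ are attained on each $[t,T]$. In particular they are continuous on $(0,T]$. If $g$ is continuous at $u$, they are continuous at time $0$ too, being squeezed between paths whose starting points are arbitrarily close. At each of the countably many jump points of $g$ the monotone limits are a.s.\ uniform, because
$$
\p\{\sup\nolimits_s(X(v,s)-X(v',s))>\eta\}\le(g(v)-g(v'))/\eta,\qquad v'<v\ \text{ in } U .
$$
By Dini's theorem, a.s.\ all the one-sided limits exist in $C[0,T]$.

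Set $X(u,\cdot)=X(u+,\cdot)$. For $u\in U$ this a.s.\ changes nothing, since the difference is non-negative and has mean zero. We obtain an element of $D((0,b),C[0,T])$ satisfying $(C2)$ and $(C3)$. Each $X(u,\cdot)$ is a limit in $L_2(\p)$ of martingales, which gives $(C1)$ and the convergence of brackets. On $[s,T]$, $s>0$, the path $X(u,\cdot)$ coincides with $X(u',\cdot)$ for all $u'\in U$ slightly larger than $u$. Hence $(C4)$ passes to the limit on $[s,t]$, and then on $[0,t]$.

Finally, by monotonicity $X_n(u,\cdot)\to X(u,\cdot)$ at every continuity point of $u\mapsto X(u,\cdot)$. So $X_n\to X$ in $\mathcal X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ex}]
Step functions are dense in $\mathcal G$, and a flow starting from a step function exists, being a finite particle system~\cite[Section~3]{K}. Apply Proposition~\ref{prp_comp}.
\end{proof}

\section{The number of particles (proof of Theorem~\ref{thm_N})}\label{s_N}

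\subsection{The case $J(g)<\infty$}
Apply Lemma~\ref{lem_gap} with $s=0$ to consecutive points of a partition of $[a,c]\subset(0,b)$, and sum. Refine the partition, and then let $a\to0$, $c\to b$. This gives the bound on $\E N(t)$. By~\eqref{f_N} and Doob's inequality,
$$
\E\int_0^b\sup_{t\le T}|X(u,t)-g(u)|^2du\le4\int_0^T\E N(s)\,ds<\infty .
$$
So $X-g$ is a square integrable martingale in $L_2$, and it is continuous by dominated convergence. Its quadratic variation is given by~\eqref{f_br}, since bounded compactly supported functions are dense in $L_2$. Minkowski's inequality gives $\|g-g(b/2)\|\le\int\sqrt{u\wedge(b-u)}\,dg(u)<\infty$, so $g\in L_2$.

\subsection{The case $J(g)=\infty$}
Suppose that the integral diverges at $0$; the other end is symmetric. Put $u_k=2^{-k}b$. For $k\ge2$ let $H_k$ be the continuous function that equals $\sqrt{u_k/5}$ on $[u_{k+1},u_k]$, vanishes outside $[u_{k+2},u_{k-1}]$, and is linear on the two remaining intervals. Then $\|H_k'\|=1$, and
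$$
Z_k(t)=\int H_k(u)\,d_uX(u,t)=-(X(t),H_k')
$$
is a non-negative martingale whose bracket grows at rate at most $1$. Since $\sum_kZ_k(0)=\infty$, the sum also diverges over some residue class $\mathcal R$ modulo $3$.

For distinct $k,l\in\mathcal R$ we have $H_kH_l=0$. A cluster with endpoints $c<d$ therefore contributes
$$
\frac{(H_k(d)-H_k(c))(H_l(d)-H_l(c))}{d-c}=-\frac{H_k(d)H_l(c)+H_k(c)H_l(d)}{d-c}\le0
$$
to $(\pr_sH_k',\pr_sH_l')$. So $\langle Z_k,Z_l\rangle$ is non-increasing.

Let $w(s,z)=2\p\{\xi>z/\sqrt{2T-s}\}$, where $\xi$ is standard normal. For $z\ge0$ this function is convex and decreasing in $z$. Moreover $w(s,0)=1$ and $\partial_sw+\frac12\partial_z^2w=0$. By It\^o's formula, $\prod_{k\in\mathcal R'}w(s,Z_k(s))$ is a supermartingale for every finite $\mathcal R'\subset\mathcal R$. Since $w(0,z)\le1-c(z\wedge1)$, for every $k_0$ we get
$$
\p\{Z_k(T)=0\text{ for all }k\in\mathcal R,\ k\ge k_0\}\le\prod_{k\in\mathcal R,\,k\ge k_0}w(0,Z_k(0))=0 .
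$$
If $N(T)<\infty$, then $Z_k(T)=0$ for all large $k$. Hence a.s.\ $N(t)\ge N(T)=\infty$ for all $t$.

Now let $\rho=\inf\{t:\ \|X(t)-g\|>R\}\wedge T$. The norm is lower semicontinuous in $t$ by Fatou's lemma. So $\rho$ is a stopping time and $\|X(\rho)-g\|\le R$. By optional stopping for each label,
$$
\E\int_0^\rho N(s)\,ds=\E\|X(\rho)-g\|^2\le R^2 .
$$
Thus $\rho=0$ a.s.\ for every $R$. The theorem is proved.\qed

\begin{rem}
Theorem~5.5 of~\cite{K} constructs, for $g\in L_{2+\eps}$, a continuous square integrable martingale in $L_2$ that starts from $g$, takes non-decreasing values and has quadratic variation $\int_0^t\pr_sds$. Such a martingale exists \emph{if and only if} $J(g)<\infty$. Sufficiency follows from Theorems~\ref{thm_ex} and~\ref{thm_N}(a). Conversely, the trace $\int_0^TN(s)ds$ of the quadratic variation is finite, so $X(t)$ is a step function for almost all $t$. The argument with the $Z_k$ uses only~\eqref{f_br}, and it excludes this when $J(g)=\infty$.
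\end{rem}

\section{Asymptotic behavior (proof of Theorem~\ref{thm_LIL})}\label{s_LIL}

Translate labels and positions so that $u_0=0$ and $g(0)=0$. Fix profiles $f_1,f_2,\lf,\uf$ such that $f_1\le g\le f_2$ near $0$, while $\lf<f_1$ and $f_2<\uf$ away from $0$. In case (b) their coefficients can be taken arbitrarily close to those of $f$. Constants denoted by $c,C,K$ may depend on these profiles.

We treat only the sign $+$ for the position. The other sign follows by exchanging left and right. For a profile $f$ and $x>0$ put
$$
\Lambda_f(x)=\frac12\int_0^\infty(x-f(u))_+^2\,du=\frac{\alpha^2}{(\alpha+1)\gamma}\,c_+^{-1/\alpha}x^{\gamma/\alpha}.
$$
The constant for the position in (b) is the root of $\Lambda_f(x)=1$.

\subsection{Bounds valid for all small times}\label{ss_up}

We use the Borel--Cantelli lemma along $s_j=q^j$, with $q<1$ close to $1$. Note that $\lambda(s_j)=\ln j+O(1)$, and that $\ell$ and $\ell\lambda^{-2}$ increase near zero.

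\emph{Position.} For small $x>0$ let $h=(x-\uf)_+\I_{(0,\infty)}$. If $X(0,s)\ge x$, then $(X(s)-g,h)\ge\|h\|^2=2\Lambda_{\uf}(x)$. By~\eqref{f_exp},
$$
\p\{\sup\nolimits_{s\le t}X(0,s)\ge x\}\le\exp(-\Lambda_{\uf}(x)/t).
$$
Take $t=s_j$ and replace $x$ by $x\ell(s_{j+1})^\alpha$. The bound becomes $\exp(-q\Lambda_{\uf}(x)\lambda(s_{j+1}))$, which is summable if $q\Lambda_{\uf}(x)>1$. Hence $\varlimsup X(0,t)/\ell(t)^\alpha\le x$ whenever $\Lambda_{\uf}(x)>1$.

\emph{Large mass.} Let $A$ be a small interval, $\bar g$ the mean of $g$ on $A$, and $h=(\bar g-g)\I_A$. If $X(t)$ is constant on $A$, then $(X(t)-g,h)=\|h\|^2=2V_g(A)$. So
$$
\p\{X(t)\text{ is constant on }A\}\le\exp(-V_g(A)/t).
$$
If $m(0,t)>2r$, then $X(t)$ is constant on $[0,r]$ or on $[-r,0]$. Under (a), $V_g\ge cr^\gamma$ for both intervals. As above, this gives $\varlimsup m(0,t)/\ell(t)\le C$.

In case (b), fix $r$ with $vr^\gamma>1$ and put $A_i=\big(r(\frac ik-1),r\frac{i-1}k\big)$, $i=1,\dots,k$. For large $k$ we have $\min_iV_f(A_i)>1$. If $m(0,t)>r\ell$, then $X(t)$ is constant on some $\ell A_i$, and $V_g(\ell A_i)\sim\ell^\gamma V_f(A_i)$ as $\ell\to0$. Hence $\varlimsup m(0,t)/\ell(t)\le v^{-1/\gamma}$.

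\emph{Small mass.} By the bound on the position, there is a constant $x$ such that a.s.\ $\sup_{s\le s_j}|X(0,s)|\le x\ell(s_j)^\alpha$ for large $j$. Suppose that $m(0,t)\le a\ell(t)\lambda(t)^{-2}$ for some $t\in[s_{j+1},s_j]$. Then
$$
\langle X(0,\cdot)\rangle_{s_{j+1}}\ge\frac{s_{j+1}\lambda(s_j)^2}{a\ell(s_j)} .
$$
A Wiener process stays in $[-y,y]$ up to time $\theta$ with probability at most $\frac4\pi e^{-\pi^2\theta/(8y^2)}$. So the two events occur together with probability at most $\frac4\pi\exp\big(-\pi^2q\lambda(s_j)/(8ax^2)\big)$. This is summable for small $a$. Hence the lower limit in (a) is at least $a$.

\subsection{Rescaling}

Since uniqueness and the Markov property are not available, the opposite bounds must be uniform over a class of processes. For large $\lambda$, let $\K_\lambda$ consist of all processes $\zeta(u,s)$, $s\in[0,1]$, such that $\zeta(u,\lambda t)$, $t\le1/\lambda$, is a flow on an interval containing $[-\lambda,\lambda]$ and a.s.
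\begin{equation}\label{f_class}
\lf(u)\le\zeta(u,0)\le\uf(u)\qquad\text{for }\lambda^{-3}\le|u|\le\lambda .
\end{equation}
The brackets of $\zeta$ are those in $(C4)$ and~\eqref{f_br} divided by $\lambda$. We keep the notation $m$ and $\pr_s$ for $\zeta$, and write $\zeta_0=\zeta(\cdot,0)$.

Put $t_n=n^{-n}$, $\lambda_n=\ln n$ and $\ell_n=((t_n-t_{n+1})\lambda_n)^{1/\gamma}$. Then $\lambda_n\sim\lambda(t_n)$ and $\ell_n\sim\ell(t_n)$. Using the scaling of~\cite[Lemma~7.2]{K}, define
$$
\zeta^n(u,s)=\ell_n^{-\alpha}X\big(\ell_nu,\ t_{n+1}+(t_n-t_{n+1})s\big).
$$
Its masses are those of $X$ divided by $\ell_n$, and its brackets carry the factor $1/\lambda_n$.

\begin{lem}\label{lem_BC}
Let $E_\lambda$ be measurable sets of trajectories such that $\p\{\zeta\in E_\lambda\}\ge e^{-\lambda}$ for all large $\lambda$ and all $\zeta\in\K_\lambda$. Then a.s.\ $\zeta^n\in E_{\lambda_n}$ for infinitely many $n$.
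\end{lem}

\begin{proof}
Let $G_n\in\F_{t_{n+1}}$ be the event that $\zeta^n$ satisfies~\eqref{f_class} with $\lambda=\lambda_n$. Choose $q>1$ with $f_2(q^2)<\uf(1)$. For $u\in[q^j,q^{j+1}]$, the value $X(u,t_{n+1})$ is at most the average of $X(t_{n+1})$ over $[q^{j+1},q^{j+2}]$. At time zero this average is at most $\uf(q^j)-cq^{j\alpha}$. The other three inequalities in~\eqref{f_class} are handled in the same way. In total $O(\ln\lambda_n)$ averages are needed. Since $\ell_n^\gamma/t_{n+1}\ge n$, inequality~\eqref{f_exp} gives
$$
\p(G_n^c)\le C\ln\lambda_n\,\exp(-cn\lambda_n^{-3\gamma}).
$$
So a.s.\ $G_n$ holds for all large $n$.

Let $B_n=\{\zeta^n\in E_{\lambda_n}\}\in\F_{t_n}$. If $A\in\F_{t_{n+1}}$, $A\subset G_n$ and $\p(A)>0$, then $\zeta^n\in\K_{\lambda_n}$ under $\p(\cdot\,|A)$. Hence $\p(A\setminus B_n)\le(1-\frac1n)\p(A)$ for large $n$. Applying this successively for $n=k,\dots,k'$, we get
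$$
\p\Big(\bigcap_{n=k}^{k'}(G_n\setminus B_n)\Big)\le\prod_{n=k}^{k'}\Big(1-\frac1n\Big)\longrightarrow0,\qquad k'\to\infty .\qedhere
$$
\end{proof}

Fix $K\ge16$ so large that $\lf(K)-\uf(1)\ge1$, $\lf(-1)-\uf(-K)\ge1$, $\lf(\frac18)>\uf(\frac2K)$ and $\lf(-\frac2K)>\uf(-\frac18)$.

\begin{lem}\label{lem_mass}
For $\zeta\in\K_\lambda$, $K\lambda^{-3}\le r\le\lambda$, $|u|\le r/K$ and $s\in(0,1]$,
$$
\p\{m(u,s)>r\}\le2\exp(-c\lambda r^\gamma/s).
$$
\end{lem}

\begin{proof}
If $m(u,s)>r$, then $\zeta(\cdot,s)$ is constant on $[r/K,r/4]$ or on $[-r/4,-r/K]$. In the first case, its averages over $[r/8,r/4]$ and $[r/K,2r/K]$ are equal. Their difference starts above $cr^\alpha$ and has bracket at most $(K+8)s/(\lambda r)$. Apply~\eqref{f_exp}. The second case is symmetric.
\end{proof}

\subsection{A change of measure}

We now steer the particles by a drift that depends only on their positions. Such a drift is constant on clusters, so the projection $\pr_s$ does not alter it.

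\begin{lem}\label{lem_tr}
Let $\Phi$ be a piecewise linear increasing homeomorphism of $\R$, equal to the identity outside $(-B,B)$. Let $\theta\in(0,1]$ and $\Theta,\eta,R>0$. For all large $\lambda$ and every $\zeta\in\K_\lambda$ with $\frac12\|\Phi(\zeta_0)-\zeta_0\|^2\le\Theta$ a.s.,
$$
\p\Big\{\int_{-R}^R|\zeta(u,\theta)-\Phi(\zeta_0(u))|\,du<\eta\Big\}\ge\exp\big(-\lambda(\Theta/\theta+\eta)\big).
$$
\end{lem}

\begin{proof}
For $s\le\theta$ put $\Phi_s=\id+\frac s\theta(\Phi-\id)$ and $\phi(s,\cdot)=\theta^{-1}(\Phi-\id)\circ\Phi_s^{-1}$. The function $\phi$ is bounded, is Lipschitz in space uniformly in $s$, and vanishes outside $(-B,B)$. The curves $s\mapsto\Phi_s(y)$ solve $\dot y=\phi(s,y)$. Enlarge $R$ so that~\eqref{f_class} implies $|\zeta_0(u)|\ge B+\|\phi\|_\infty+1$ for $|u|\ge R-1$. Set
$$
h(u,s)=\phi(s,\zeta(u,s))\I_{[-R,R]}(u),\qquad\frac{d\Q}{d\p}=\exp\Big(\lambda M^h_\theta-\frac\lambda2\int_0^\theta\|\pr_sh\|^2ds\Big),
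$$
where $M^h$ is the integral with respect to $\zeta$. The bracket of $M^h$ is bounded, so $\Q$ is a probability measure. By Girsanov's theorem, for bounded non-random compactly supported $k$,
\begin{equation}\label{f_Q}
(\zeta(s)-\zeta_0,k)-\int_0^s(\pr_rh,k)\,dr
\end{equation}
is a $\Q$-martingale with bracket at most $\|k\|^2/\lambda$. All limits below are taken as $\lambda\to\infty$, uniformly over the processes $\zeta$ in question.

We have $|\pr_rh|\le\|\phi\|_\infty$. Use~\eqref{f_sand} at $u=\pm R$ with unit intervals, together with~\eqref{f_Q}. It follows that, with $\Q$-probability tending to one,
$$
-C\le\zeta(-R,s)\le-B,\qquad B\le\zeta(R,s)\le C\qquad\text{for all }s\le\theta .
$$
On this event every cluster on which $\phi(s,\zeta)\ne0$ lies in $[-R,R]$. Hence $\pr_sh=h$. On the same event,
$$
Y(u,s)=\zeta(u,s)-\zeta_0(u)-\int_0^s\phi(r,\zeta(u,r))\,dr
$$
has total variation at most $C$ in $u\in[-R,R]$, because $\zeta$ is monotone and $\phi$ is Lipschitz. Divide $[-R,R]$ into equal intervals $A_1,\dots,A_j$. Then
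$$
\int_{-R}^R|Y(u,s)|\,du\le\frac{2RC}j+\sum_{i=1}^j\Big|\int_{A_i}Y(u,s)\,du\Big| .
$$
The integrals over $A_i$ are of the form~\eqref{f_Q}, and $j$ is arbitrary. So $\sup_s\|Y(s)\|_{L_1[-R,R]}\to0$ in $\Q$-probability. By Gronwall's lemma, the same is true of $\sup_s\|\zeta(s)-\Phi_s(\zeta_0)\|_{L_1[-R,R]}$.

As $\phi$ is bounded and Lipschitz, it follows that $\int_0^\theta\|\pr_sh\|^2ds-\theta^{-1}\|\Phi(\zeta_0)-\zeta_0\|^2\to0$ in $\Q$-probability. Finally,
$$
\frac1\lambda\ln\frac{d\Q}{d\p}=\widetilde M_\theta+\frac12\int_0^\theta\|\pr_sh\|^2ds,
$$
where $\widetilde M$ is a $\Q$-martingale with bracket $O(1/\lambda)$. So with $\Q$-probability at least $\frac12$, the event in the statement occurs and $d\Q/d\p\le\exp(\lambda(\Theta/\theta+\eta/2))$. The lemma follows.
\end{proof}

\subsection{Large displacement and large mass}

\emph{Position.} Let $\Lambda_{\lf}(x)<1$ and let $\delta>0$ be small. Let $\Phi$ be the identity outside $[-2\delta,x+2\delta]$, with $\Phi(-\delta)=x$, $\Phi(x)=x+\delta$, and linear in between. Then $|\Phi(y)-y|\le(x+2\delta-y)_+\I_{\{y>-2\delta\}}$. By~\eqref{f_class},
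$$
\tfrac12\|\Phi(\zeta_0)-\zeta_0\|^2\le\Lambda_{\lf}(x+2\delta)+C(\delta^{1/\alpha}+\lambda^{-3})\le\Theta<1
$$
for small $\delta$ and large $\lambda$. Define $\delta'$ by $\lf(-\delta')=-\delta$. Then $\Phi(\zeta_0)\ge x$ on $[-\delta',0]$. Lemma~\ref{lem_tr} with $\theta=1$ and small $\eta$, together with~\eqref{f_sand}, gives $\p\{\zeta(0,1)\ge x-\delta\}\ge e^{-\lambda}$. By Lemma~\ref{lem_BC}, $\varlimsup X(0,t)/\ell(t)^\alpha\ge x$. With Section~\ref{ss_up}, this proves both claims about the position.

\emph{Mass.} Let $a<0<a'$ and $\delta>0$. Put $y_1=\lf(a)-\delta$ and $y_2=\uf(a')+\delta$, and let $y\in(y_1,y_2)$. Suppose that for all large $\lambda$ and all $\zeta\in\K_\lambda$
\begin{equation}\label{f_Theta}
\frac12\int(\zeta_0-y)^2\,\I_{\{y_1-\delta\le\zeta_0\le y_2+\delta\}}\,du\le\Theta<1 .
\end{equation}
In case (a) this holds with $y=0$ if $|a|,a',\delta$ are small. In case (b) it can be arranged whenever $V_f([a,a'])<1$: take $y$ to be the mean of $f$ on $[a,a']$, $\delta$ small, and $\lf,\uf$ close to $f$. The supremum of the lengths of such intervals is $v^{-1/\gamma}$. By Lemma~\ref{lem_BC}, it therefore suffices to deduce from~\eqref{f_Theta} that
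\begin{equation}\label{f_merge}
\p\{\zeta(a,1)=\zeta(a',1)\}\ge e^{-\lambda}.
\end{equation}

Fix $\theta\in(\Theta,1)$. By Lemma~\ref{lem_mass}, fix $r$ such that $\p\{m(a,1)>r\}\le e^{-2\lambda}$ for large $\lambda$. Then fix $\varrho>0$ with
$$
\Theta':=\frac\Theta\theta+\varrho+\frac{\varrho^2r}{1-\theta}<1 .
$$
For small $\beta>0$, let $\Phi(z)=y+\beta(z-y)$ on $[y_1,y_2]$. Let $\Phi$ be the identity outside $[y_1-\delta,y_2+\delta]$, and linear on the two remaining intervals. Since $|\Phi(z)-z|\le|z-y|$, Lemma~\ref{lem_tr} applies with the constant $\Theta$ of~\eqref{f_Theta}. Moreover, $\zeta_0\in[y_1,y_2]$ on a fixed neighbourhood of $[a,a']$. Let $\Gamma=\zeta(a',\cdot)-\zeta(a,\cdot)$. Taking $\beta$ and $\eta$ small and using~\eqref{f_sand}, we obtain
$$
\p\{\Gamma(\theta)\le\varrho\}\ge\exp(-\lambda(\Theta/\theta+\varrho)).
$$

After time $\theta$, the increment of $\Gamma$ is a time change of a Wiener process independent of $\F_\theta$. On $\{m(a,1)\le r\}$ its clock runs at rate at least $1/(\lambda r)$ until $\Gamma$ vanishes. For large $\lambda$, the Wiener process reaches $-\varrho$ by time $(1-\theta)/(\lambda r)$ with probability at least $\exp(-\lambda\varrho^2r/(1-\theta))$. Hence $\p\{\Gamma(1)=0\}\ge e^{-\lambda\Theta'}-e^{-2\lambda}$, and~\eqref{f_merge} follows.

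\subsection{Small mass}

It remains to show that the lower limit in (a) is bounded above. By Lemma~\ref{lem_BC}, it is enough to find a constant $A$ such that, with $\epsilon=A\lambda^{-2}$,
\begin{equation}\label{f_small}
\p\{m(0,1)\le2K\epsilon\}\ge e^{-\lambda}\qquad\text{for large }\lambda\text{ and }\zeta\in\K_\lambda .
\end{equation}
The event occurs if the two gaps
$$
z_1(s)=\zeta(-\epsilon,s)-\zeta(-K\epsilon,s),\qquad z_2(s)=\zeta(K\epsilon,s)-\zeta(\epsilon,s)
$$
are positive at time $1$. By the choice of $K$, $z_i(0)\ge\epsilon^\alpha$. While both gaps are positive, $(C4)$ gives $d\langle z_i\rangle=(p_i+p_0)\,ds$ and $d\langle z_1,z_2\rangle=-p_0\,ds$, where
$$
p_0=\frac{\I_{\{\zeta(-\epsilon,s)=\zeta(\epsilon,s)\}}}{\lambda m(\epsilon,s)}\le\frac1{2\lambda\epsilon},\qquad p_1\ge0,\qquad p_2\ge\frac1{\lambda m(K\epsilon,s)} .
$$
We construct a submartingale that vanishes when either gap does. Put $s_0=(K^2\epsilon)^{2\gamma}$ and
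$$
r(s)=r_0(s+s_0)^{\frac1{2\gamma}},\qquad R(s)=R_0(s+s_0)^{\frac12-\frac1{8\gamma}},\qquad
\rho=\inf\{s:\ m(K\epsilon,s)>r(s)\}\wedge1,
$$
where $r_0\ge1$ and $R_0>0$. Since $r(s)\ge K^2\epsilon$, Lemma~\ref{lem_mass} gives
$$
\p\{\rho<1\}\le\sum_{j\ge0}\p\{m(K\epsilon,2^{-j})>r(2^{-j-1})\}\le\sum_{j\ge0}2\exp\big(-c\lambda r_0^\gamma2^{(j-1)/2}\big)\le e^{-2\lambda}
$$
for a suitable $r_0$, which does not depend on $A$ or $R_0$.

Let $S=z_1+z_2$, $y=S-R(s)$ and
$$
w(s,z_1,z_2)=(z_1z_2)^2\,y_+^3 .
$$
Where $w>0$, the function $w$ is a product of increasing convex functions of each $z_i$. So $\partial_i^2w\ge6w/y^2$. The operator $\partial_1-\partial_2$ annihilates $S$, and therefore
$$
\frac{(\partial_1-\partial_2)^2w}{w}=\frac{2S^2}{(z_1z_2)^2}-\frac{12}{z_1z_2}\ge-\frac{18}{S^2}\ge-\frac{18}{R^2}.
$$
Thus before time $\rho$ the drift of $w_s=w(s,z_1(s),z_2(s))$ is at least
$$
w_s\Big(-\frac{3R'}y+\frac3{\lambda ry^2}-\frac9{2\lambda\epsilon R^2}\Big)\ge-k(s)w_s,\qquad
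k=\frac34\lambda r(R')^2+\frac{9\lambda}{2AR^2}.
$$
Where $w=0$ the drift vanishes, because either $y\le0$ or one gap has been absorbed.

The two terms of $k$ contain $s+s_0$ to the powers $-1+\frac1{4\gamma}$, which are integrable at zero. Hence
$$
\int_0^1k(s)\,ds\le C\big(r_0R_0^2+A^{-1}R_0^{-2}\big)\lambda\le\lambda/4,
$$
if we choose first $R_0$ small and then $A$ large.

By~\eqref{f_sand}, $S$ is dominated by the difference of the averages of $\zeta$ over $[1,2]$ and $[-2,-1]$. So $\E\sup_sw_s^2\le\E\sup_sS^{14}\le C$. Consequently $w_s\exp\int_0^sk$, stopped at $\rho$, is a true submartingale. For large $\lambda$ we have $R(0)=R_0(K^2\epsilon)^{\gamma-1/4}\le\epsilon^\alpha$, so $w_0\ge\epsilon^{7\alpha}$. Therefore $\E w_\rho\ge\epsilon^{7\alpha}e^{-\lambda/4}$. By the Cauchy--Schwarz inequality,
$$
\p\{\rho=1,\ w_1>0\}\ge c\,\epsilon^{14\alpha}e^{-\lambda/2}-e^{-2\lambda}\ge e^{-\lambda}
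$$
for large $\lambda$. This proves~\eqref{f_small} and Theorem~\ref{thm_LIL}.\qed

\begin{rem}\label{rem_one}
Assume only that $|g(u_0+u)-g(u_0)|\le C|u|^\alpha$ on one side of $u_0$, with any $\alpha>0$. Lemma~4.1 and Remark~4.2 of~\cite{K}, which use no integrability of $g$, give $\p\{m(u_0,t)<r\}\le Cr^{\gamma/2}t^{-1/2}$ for small $r$. By the Borel--Cantelli lemma along $t=2^{-j}$, for each $\eps>0$ a.s.
$$
m(u_0,t)\ge t^{1/\gamma}\big(\ln\tfrac1t\big)^{-2/\gamma-\eps}\quad\text{for small }t .
$$
Inserting this in $(C4)$ and using the law of the iterated logarithm for the Wiener process, we get $|X(u_0,t)-g(u_0)|\le t^{\alpha/\gamma}(\ln\frac1t)^{1/\gamma+\eps}$ for small $t$. For $\alpha>\frac12$, the exponents $2/\gamma$ and $1/\gamma$ improve the exponents $1$ and $\frac12$ of~\cite[Theorem~1.4]{K}.
\end{rem}

\section{Uniqueness (proof of Theorem~\ref{thm_un})}\label{s_un}

(a) We use the classical category argument. Let $d(g)$ be the diameter of the set of laws of flows starting from $g$, in a bounded metric for weak convergence on $\mathcal X$. By Proposition~\ref{prp_comp}, $d$ is upper semicontinuous. So $\{d=0\}=\bigcap_k\{d<1/k\}$ is a $G_\delta$ set. It contains all step functions by~\cite[Lemma~3.1]{K}, and is therefore dense.

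(b) The function $g$ is bounded, so Theorem~\ref{thm_N}(a) applies. On an extended probability space, $X(t)=g+\int_0^t\pr_s\,dW_s$ for a cylindrical Wiener process $W$ in $L_2$, by the martingale representation theorem~\cite[Corollary~2.2]{GM}.

Let $S_0$ be the set of the $n$ largest atoms of $dg$. Let $g_n$ be obtained by averaging $g$ over each component of $(0,b)\setminus S_0$. Build a finite system $X'$ starting from $g_n$ by moving each cluster $\pi$ with the increments of $W(\I_\pi)/\leb(\pi)$ between collisions. The law of $X'$ depends only on $g_n$.

Let $S_t$ be the set of points of $S_0$ at which both $X(t)$ and $X'(t)$ jump. Jumps are non-negative continuous martingales, so $S_t$ decreases. Up to and including the time when $v$ leaves $S_t$,
$$
(X(t),\I_{(0,v)})=(g,\I_{(0,v)})+W_t(\I_{(0,v)})=(X'(t),\I_{(0,v)}).
$$
The same holds for $v=b$ at all times. So $X(t)$ and $X'(t)$ have equal means on every component $A$ of $(0,b)\setminus S_t$. With $\nu_t=d_uX(u,t)+d_uX'(u,t)$, it follows that
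\begin{equation}\label{f_cell}
|X(u,t)-X'(u,t)|\le\nu_t(A),\qquad u\in A .
\end{equation}

Put $\Delta(t)=\nu_t((0,b)\setminus S_t)$, so that $\Delta(0)=\delta_n$. For a fixed set $S\subset S_0$, the process $\nu_t((0,b)\setminus S)$ is a non-negative continuous martingale. Indeed, it is a finite sum of monotone limits of gaps with bounded means, and Doob's inequality makes these limits uniform.

When a point $v$ leaves $S_t$, one of the two jumps at $v$ is zero. By~\eqref{f_cell} for the two adjacent components, the other jump is at most the current value of $\Delta$. So removing $v$ at most doubles $\Delta$. If several points leave at the same time, we remove them one by one. Hence $2^{\#S_t}\Delta(t)$ is a supermartingale, and by~\eqref{f_cell}
$$
\p\Big\{\sup_{u,t}|X(u,t)-X'(u,t)|>\eta\Big\}\le\frac{2^n\delta_n}\eta .
$$
Along a subsequence that depends only on $g$, the finite systems therefore converge to $X$ in probability. This determines the law of $X$.\qed

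\end{document}
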